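\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cc}{\mathsf c}
\newcommand{\sD}{\mathsf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Local limit theorem for long-range percolation]{The local limit theorem for long-range percolation in the stable regime}
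\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact asymptotics of the heat kernel of simple random walk on a supercritical long-range percolation cluster throughout the stable regime. This removes the logarithmic loss from the bound of Crawford and Sly. The quenched local limit theorem holds in $\ell^q$ for every finite $q$ and fails for $q=\infty$. The main tool is an estimate of Calder\'on-Zygmund type for fractional sharp maximal functions on the cluster.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper concerns simple random walk on \emph{long-range percolation}, the random graph on $\Z^d$ in which each pair $x,y$ is joined independently with probability $J(x-y)\sim\beta|x-y|^{-d-\alpha}$. The Laplacian of this graph is the nonlocal operator
\begin{equation}\label{eq:op}
u\mapsto\sum_{y\ne x}\fr{}{}\frac{A(x,y)}{|x-y|^{d+\alpha}}\,(u(x)-u(y)),\qquad A(x,y)=|x-y|^{d+\alpha}\one_{\{x\sim y\}}.
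\end{equation}
We work in the \emph{stable regime} $0<\alpha<\min\{2,d\}$ and ask for the precise behaviour of the heat kernel $p_t$ of the infinite cluster as $t\to\infty$. Two kinds of results are known.
\begin{itemize}
\item Heat kernel bounds: Crawford and Sly \cite{CS1} proved that almost surely
\begin{equation}\label{eq:CS}
p_t(x,x)\le Ct^{-d/\alpha}(\log t)^{C}\quad\text{for large }t.
\end{equation}
Can, Croydon and Kumagai \cite{CCK} proved lower bounds with the same power of $t$ and so identified the spectral dimension.
\item Scaling limits: The rescaled walk converges weakly to an $\alpha$-stable process. This is due to Crawford and Sly \cite{CS2} for $\alpha<1$ and to Berger and Tokushige \cite{BT} for $\alpha\ge1$.
\end{itemize}

For nearest-neighbour percolation, sharp bounds go back to \cite{MR,Ba} and the local limit theorem to \cite{BH}. To our knowledge, both questions have remained open in the stable regime. We answer them as follows.
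\begin{itemize}
\item The logarithm in \eqref{eq:CS} can be removed, and $t^{d/\alpha}p_t(x,x)$ converges almost surely to a constant which we identify.
\item The quenched local limit theorem holds in $\ell^q$ exactly when $q<\infty$.
\item The walk forgets its starting point at the rate $t^{-\min\{1,1/\alpha\}+o(1)}$.
\end{itemize}
Nearest-neighbour edges need not be present.

The method comes from Diening and Nowak \cite{DN}, who treat continuum operators like \eqref{eq:op}, and their $p$-Laplace versions, with elliptic coefficients of small mean oscillation. They freeze the coefficient at each scale, derive a decay inequality for an excess with a nonlocal tail, and absorb the errors into a truncated \emph{fractional sharp maximal function}. In this scheme the comparison error must be small, but it need not be summable over the scales. This is why no logarithm appears in our bounds.

The coefficient in \eqref{eq:op} is unbounded and almost always zero, so three changes are needed. First, the correct frozen coefficient is not the mean of $A$, because each long edge is in series with the resistances at its two ends. Second, solutions are irregular near those ends, so we take an $\ell^q$ norm over the base point before absorbing. Third, there is no comparison at the smallest scales. We modify the weight in the maximal function there, after which a Poincar\'e inequality with any polynomial constant suffices.

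\subsection{Setting}
Let $d\ge1$ and $0<\alpha<\min\{2,d\}$. Let $J:\Z^d\setminus\{0\}\to[0,1]$ be even, with
\[
\lim_{|z|\to\infty}|z|^{d+\alpha}J(z)=\beta\in(0,\infty).
\]
We allow both usual versions of the model: either $J<1$ everywhere, or $J(z)=1$ for $|z|=1$. The random graph is $\omega$ and its law is $\PP$. We assume that $\omega$ has an infinite cluster $\cC$, which is then unique \cite{AKN}. Put
\[
\mu(x):=\deg(x)\one_{\cC}(x),\qquad m:=\EE\mu(0),
\]
and write $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ for the norm and the pairing of $\ell^q(\cC,\mu)$.

\begin{definition}[Heat kernel]
Let $Lf(x)=\deg(x)^{-1}\sum_{y\sim x}(f(y)-f(x))$, with $Lf=0$ at isolated vertices, and let $P_t=e^{tL}$. The corresponding walk is $X_t$, its law is $\bP_x$, and $p_t(x,y):=\bP_x(X_t=y)/\deg(y)$ for $x,y\in\cC$.
\end{definition}

\begin{definition}[Limit kernel]
Let $\cc(x)$ be the effective conductance from $x$ to infinity, that is, $\deg(x)$ times the probability that the walk never returns to $x$. Let $H(a,b)=(1+1/a+1/b)^{-1}$, with $H=0$ if $ab=0$. For independent copies $\cc_1,\cc_2$ of $\cc(0)$, set
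\[
\kappa:=\EE H(\cc_1,\cc_2),\qquad \psi(\xi):=\frac{\beta\kappa}{m}\int_{\R^d}\frac{1-\cos(\xi\cdot z)}{|z|^{d+\alpha}}\,dz .
\]
We denote by $k_t$ the stable density with characteristic function $e^{-t\psi}$.
\end{definition}

Since $\alpha<d$, the cluster $\cC$ is transient by a theorem of Berger \cite{Be}; see also \eqref{eq:CS}. Hence $\kappa>0$.

\subsection{Main results}

\begin{theorem}[Sharp heat kernel asymptotics]\label{thm:diag}
Almost surely, for all $x,y\in\cC$,
\[
\lim_{t\to\infty}t^{d/\alpha}p_t(x,y)=\lim_{t\to\infty}t^{d/\alpha}\,\EE[p_t(0,0)\mid 0\in\cC]=\frac{k_1(0)}{m}.
\]
Moreover, there is $C=C(d,J)$ such that for every $j$,
\begin{equation}\label{eq:upper}
\PP\Big(0\in\cC,\ \sup_{y\in\cC}p_t(0,y)>Ct^{-d/\alpha}\Big)=O(t^{-j}).
\end{equation}
\end{theorem}

\begin{theorem}[Local limit theorem]\label{thm:llt}
Almost surely, for all $x\in\cC$ and $q\in[1,\infty)$,
\begin{equation}\label{eq:llt}
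\lim_{t\to\infty}t^{\frac d\alpha(1-\frac1q)}\big\|p_t(x,\cdot)-m^{-1}k_t(\cdot-x)\big\|_q=0 .
\end{equation}
For $q=\infty$ the lower limit of this expression is almost surely positive.
\end{theorem}

\begin{theorem}[Dependence on the starting point]\label{thm:tv}
Almost surely, for all $x,y\in\cC$ and $\gamma<\min\{1,\alpha\}$,
\[
\|p_t(x,\cdot)-p_t(y,\cdot)\|_1=O(t^{-\gamma/\alpha}).
\]
\end{theorem}

\begin{remark}[Sharpness]
No $\gamma>\alpha$ is admissible in Theorem \ref{thm:tv}. Otherwise $\|\partial_tp_t(x,\cdot)\|_1$ would be integrable and $p_t(x,\cdot)$ would converge in $\ell^1$, which is impossible. So the threshold is optimal for $\alpha\le1$. For $\alpha>1$ it agrees with the threshold for $k_t$, but we do not prove a matching lower bound.
\end{remark}

\begin{corollary}[Discrete time]\label{cor:disc}
Almost surely, the discrete-time simple random walk $Y_n$ satisfies $\bP_x(Y_n=x)\sim m^{-1}k_1(0)\deg(x)\,n^{-d/\alpha}$ for all $x\in\cC$.
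\end{corollary}

All of these results rest on the maximal function bound in Theorem \ref{thm:max}.

\subsection{Gain of differentiability and related results}
The energy of \eqref{eq:op} controls $\alpha/2$ derivatives. This corresponds to the rate $t^{-1/2}$, which is what energy and entropy arguments in stationary environments produce \cite{DD,BDKY}. Theorem \ref{thm:tv} gives almost $\min\{1,\alpha\}$ derivatives. This is the range reached in \cite{DN} for $p=2$ and VMO coefficients, so the gain found there survives for the far rougher coefficient in \eqref{eq:op}.

Heat kernel estimates for stable-like random conductances were proved in \cite{CKW} under moment conditions on $A$ which exclude \eqref{eq:op}. Mixing times and spectral gaps for long-range percolation were estimated up to logarithms in \cite{BBY,CS1}.

Several further ideas are borrowed. Transferring regularity from a homogenized equation goes back to \cite{AL}, and was done on nearest-neighbour clusters in \cite{AD}. Partitions of the cluster into connected cells appear in \cite{CS1,AD}. The role of escape probabilities at the ends of long edges was recognized in \cite{CS2}. We give a short analytic proof of the annealed limit that we need, with test functions in the spirit of \cite{CM}. The use of stationarity in Proposition \ref{prop:tv} follows \cite{DD,BDKY}.

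\subsection{Some open questions}

\textbf{Rates}: Suppose that $|z|^{d+\alpha}J(z)$ converges at a polynomial rate. We do not know the optimal rate in \eqref{eq:llt}.

\textbf{The endpoint}: It would be interesting to find the exact order in Theorem \ref{thm:tv}, including any logarithmic factors.

\section{Preliminaries}

\subsection{Notation}
We fix an arbitrary $\sigma\in(0,\min\{1,\alpha\})$, so that $\sum_zJ(z)|z|^\sigma<\infty$. Constants $c,C$ are deterministic and may depend on $d,J,\sigma$ and on the exponents in the statement at hand.

Events indexed by a large parameter hold \emph{with overwhelming probability} (w.o.p.) if their failure probability decays faster than every power of that parameter. We take union bounds over polynomially many such events without comment. Chernoff's bound says that a sum $Y$ of independent $[0,1]$-valued variables satisfies $\PP(Y>2\EE Y+s)\le e^{-s}$.

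A lattice cube $B$ has side $l(B)$ and volume $|B|$. In integrals it stands for $B+[0,1)^d$. A \emph{dyadic} number is a power of two. For dyadic $S$ let $\Lambda=\Lambda_S=[-S/2,S/2)^d\cap\Z^d$. Its \emph{dyadic cubes} arise by repeated bisection. We write $V=V(S)$ for the largest cluster of the induced graph $\omega|_\Lambda$.

Let $\cE(f)=\sum(f(x)-f(y))^2$, summed over the edges of $\omega$. We have $0\le-L\le2$, and $\cE(P_tf)\le\|f\|_2^2/t$ for $f$ supported in $\cC$. Since $\mu\ge1$ on $\cC$, we have $\|f\|_q\le\|f\|_1$. Symmetric Markov semigroups are analytic on $\ell^q$ for $1<q<\infty$ \cite[Chapter III, Theorem 1]{St}, so that
\begin{equation}\label{eq:stein}
\|LP_tf\|_q\le C(q)\,t^{-1}\|f\|_q .
\end{equation}
The density $k_1$ is smooth and at most $C(1+|x|)^{-d-\alpha}$. It has a strict global maximum at $0$, and its gradient is bounded and integrable.

Let $\tau_x\omega$ be the graph seen from $x$. \emph{Mass transport} refers to the identity $\EE\sum_yF(0,y)=\EE\sum_xF(x,0)$ for jointly stationary $F$. Let $\QQ$ be the joint law of $\omega$ and $X$, where $\omega$ has law $m^{-1}\mu(0)\PP$ and $X_0=0$. Under $\QQ$ the process $\tau_{X_t}\omega$ is stationary by mass transport. It is ergodic because $\cC$ is unique. Summing the $\sigma$-th powers of the jumps gives
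\begin{equation}\label{eq:displ}
\EE_\QQ\sup_{s\le t}|X_s|^\sigma\le Ct .
\end{equation}

\subsection{Cells}
We use the following result of Biskup \cite[Theorem 3.2]{Bi}. It is trivial if $J(z)=1$ for $|z|=1$.

\begin{proposition}\label{prop:biskup}
There are $c_0,c_1>0$ such that for all large $\ell$, with probability at least $1-\exp(-\ell^{c_1})$, the graph induced on a cube of side $\ell$ has a cluster with at least $c_0\ell^d$ vertices.
\end{proposition}

\begin{lemma}[Cells]\label{lem:cells}
Let $\eta\in(0,1/2)$. The following holds w.o.p.\ as $S\to\infty$.
\begin{enumerate}
\item $V\subset\cC$ and $|V|\ge c_0S^d$. All other clusters of $\omega|_\Lambda$ have fewer than $S^\eta$ vertices.
\item Each dyadic cube $B$ with $l(B)\ge S^\eta$ is left by at most $Cl(B)^{d-\sigma}$ edges.
\item To these cubes one can assign connected, non-bipartite sets $V_B\subset V$. For each side length they partition $V$, these partitions are nested like the cubes, and
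\begin{equation}\label{eq:mismatch}
\mu(V_B\triangle B)\le CS^\eta\,l(B)^{d-\sigma}.
\end{equation}
\end{enumerate}
The constant $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
At most $Cl(B)^{d-\sigma}|z|^\sigma$ points $x\in B$ satisfy $x+z\notin B$. So (2) follows from Chernoff's bound.

Let $\ell$ be the largest dyadic number with $\ell^{2d+7}\le S^\eta$, and call the dyadic cubes of side $\ell$ \emph{blocks}. In each block $b$ choose a largest cluster $G_b$ of $\omega|_b$. Two-colour a spanning tree of $G_b$ and let $A_b$ be the larger colour class. W.o.p.\ all degrees in $\Lambda$ are at most $\ell$ and $|G_b|\ge c_0\ell^d$ for all $b$. Condition on the edges inside blocks. Two sets $A_b,A_{b'}$ of size at least $c_0\ell^d/2$, in distinct blocks at distance at most $4\ell$, fail to be joined by an edge with probability at most $\exp(-c\ell^{d-\alpha})$. So w.o.p.\ all such pairs are joined.

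Put $G=\bigcup_bG_b$ and $N=\ell^{d+3}$. We divide $\Lambda\setminus G$ into connected \emph{pieces}. A cluster of $\omega|_{\Lambda\setminus G}$ with fewer than $N$ vertices is one piece. In any other cluster, root a spanning tree and repeatedly cut off a minimal subtree of descendants with at least $N$ vertices, adding the final remainder to the last piece. These large pieces have at least $N$ vertices, and at most $2\ell N$ when the degrees are at most $\ell$.

The construction has not examined the pairs that join $\Lambda\setminus G$ to $G$ across different blocks. A given large piece therefore has no edge to $G$ with conditional probability at most $\exp(-cN\ell^{-d-\alpha})\le e^{-c\ell}$. So w.o.p.\ every large piece is adjacent to $G$.

Attach each piece adjacent to $G$ to one adjacent set $G_b$, and call the enlarged set $V_b$. It is connected, and its total degree is at most $\ell(\ell^d+2\ell^{d+2}N)\le S^\eta$. The unattached pieces are clusters of $\omega|_\Lambda$ with fewer than $N$ vertices.

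Set $V_B=\bigcup_{b\subset B}V_b$. This set is connected. Edges between the sets $A_b$ of three consecutive blocks produce a closed walk of odd length, so it is not bipartite. Also $V_\Lambda=V$. If $x\in\cC$ lies in $V_B\triangle B$, then the set $V_b$ or the unattached piece containing $x$ contains the inner end of an edge leaving $B$. Hence (2) gives \eqref{eq:mismatch}.

Finally, w.o.p.\ all of this holds for $S,2S,4S,\dots$ simultaneously. Then $V(S)\subset V(2S)\subset\cdots$, and so $V\subset\cC$.
\end{proof}

We record two consequences. Explore the cluster $\cC(0)$ of the origin until $k$ vertices have been found. The exploration meets an edge longer than $S/(4k)$ with probability at most $Ck^3S^{-\alpha}$, and otherwise it stays in $\Lambda$. Taking $S^\eta\le k\le 2S^\eta$ with $\eta$ arbitrarily small, we obtain from Lemma \ref{lem:cells}(1) that
\begin{equation}\label{eq:finite}
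\PP(k\le|\cC(0)|<\infty)=O(k^{-j})\quad\text{for every }j,
\end{equation}
and that $\PP(0\in\cC\setminus V)\le CS^{-\alpha/2}$. A walk can leave $V$ only by leaving $\Lambda$. So \eqref{eq:displ} and Markov's inequality give, for $t\ge1$,
\begin{equation}\label{eq:exit}
\PP\Big(0\in\cC,\ \sup_{s\le t}\bP_0(X_s\notin V)>S^{-\sigma/2}\Big)\le CtS^{-\sigma/2}.
\end{equation}

\subsection{Concentration}

\begin{lemma}\label{lem:conc}
Let $\eps>0$, let $B$ be a cube of side $r$, let $t\ge0$, and let $g:\Z^d\to[-1,1]$ be deterministic. W.o.p.\ as $r\to\infty$, uniformly in $B,t,g$,
\[
\Big|\langle\one_B,P_tg\rangle-m\sum_{x\in B}\EE_\QQ\,g(x+X_t)\Big|\le r^{\eps}\big((1+t)r^d\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For a centred variable $Y$ with all moments finite, let
\[
\Gamma=\sum_{e\in\omega}(Y(\omega)-Y(\omega\setminus e))^2 .
\]
The Efron-Stein inequality \cite[Chapter 3]{BLM} bounds $\Var Y$ by the sum over all pairs $e$ of $\PP(e\in\omega)\,\EE(Y(\omega\cup e)-Y(\omega\setminus e))^2$, which equals $\EE\Gamma$. Applied to $Y^j$, it gives
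\[
\Var(Y^j)\le j^2\,\EE\big[(|Y|+\Gamma^{1/2})^{2j-2}\Gamma\big]\le\tfrac12\EE Y^{2j}+C_j\EE\Gamma^j .
\]
By induction, $\EE Y^{2j}\le C_j\EE\Gamma^j$ for $j=1,2,4,\dots$

Let $k=\lceil r^{\eps/5}\rceil$, and let $f$ be the indicator of the points of $B$ whose cluster has at least $k$ vertices. Put $Z=\sum_x\deg(x)f(x)P_tg(x)$. By \eqref{eq:finite}, $Z=\langle\one_B,P_tg\rangle$ w.o.p., and the means of these two variables differ by $o(1)$. The second mean is the sum in the statement. It therefore suffices to show, for $Y=Z-\EE Z$, that
\begin{equation}\label{eq:Gamma}
\Gamma\le C(1+t)\sum_{x\in B}\deg(x)+Ck^5r^d .
\end{equation}

Let primes refer to $\omega\setminus e$. Put $u_s=P_sf$, $v_s=P_s'g$ and $F(s)=\sum_x\deg'(x)u_s(x)v_{t-s}(x)$. With $\nabla_e$ denoting the difference along $e$,
\[
\frac{dF}{ds}=-\nabla_eu_s\nabla_ev_{t-s}-\sum_{x\in e}Lu_s(x)v_{t-s}(x),\qquad F(t)=Z-\sum_{x\in e}u_t(x)g(x).
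\]
Here $|v_s|\le1$ and $\sum_x\deg(x)|Lu_s(x)|^2\le2\cE(u_s)$. Hence
\[
\sum_{e\in\omega}(Z-F(0))^2\le C\sum_x\deg(x)u_t(x)^2+Ct\int_0^t\cE(u_s)\,ds\le C(1+t)\sum_{x\in B}\deg(x).
\]
Next, $f-f'$ is supported in at most two clusters of $\omega\setminus e$, each with fewer than $k$ vertices. So $|F(0)-Z'|\le2k^2$. If $f(x)\ne f'(x)$, then $e$ belongs to every subtree of $\omega$ with $k$ vertices that contains $x$. Thus $f\ne f'$ for at most $kr^d$ edges, and \eqref{eq:Gamma} follows.
\end{proof}

The case $t=0$ says that $\mu$ is equidistributed with density $m$. For $t\le Cr^\alpha$ and small $\eps$ the error is still $o(r^d)$, because $\alpha<d$.

\section{Comparison estimates}

We first identify the frozen operator.

\begin{proposition}\label{prop:annealed}
Under $\QQ$, the law of $X_{R^\alpha}/R$ converges weakly to $k_1\,dx$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Fix $\xi\in\R^d$, $\eps\in(0,1)$ and $K\ge1$. We let $R\to\infty$, then $K\to\infty$, then $\eps\to0$. The symbol $o(1)$ refers to the first limit, and $C_\eps$ does not depend on $R$ or $K$. Put $\phi(x)=e^{i\xi\cdot x/R}$ and $\lambda=KR^{-\alpha}$.

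Call a pair \emph{long} if its length exceeds $\eps R$. The expected number of long edges at a vertex is at most $C_\eps R^{-\alpha}$. In this proof primes refer to the graph $\omega'$ with the long edges deleted, and $\pi:=\max\{\deg',1\}$. The Green function
\[
g_x(y)=\frac1{\pi(y)}\int_0^\infty e^{-\lambda t}\,\bP'_x(X_t=y)\,dt
\]
is symmetric, solves $\pi(\lambda-L')g_x=\one_{\{x\}}$, and satisfies $\lambda\sum_y\pi(y)g_x(y)=1$.

\emph{Step 1: Conductances.} Let $\cc_\lambda(x)=1/g_x(x)$. We claim that $\cc_\lambda(0)\to\cc(0)$ in $L^1(\PP)$. If $N$ is the number of steps until the first return to $0$, then
\[
\cc_\lambda(0)=\lambda\pi(0)+\deg'(0)\big(1-\bE'_0(1+\lambda)^{-N}\big).
\]
For fixed $n$ and large $R$ we have $\bP'_0(N\le n)=\bP_0(N\le n)$. Given $\omega'$, a path with at most $MR^\alpha$ steps meets no end of a long edge with probability at least $c(M,\eps)>0$. In that case it is equally likely for both walks. Hence
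\[
c(M,\eps)\,\EE\,\bP'_0(n<N\le MR^\alpha)\le\EE\,\bP_0(n<N<\infty).
\]
Returns after more than $MR^\alpha$ steps have weight at most $e^{-KM}+o(1)$. Letting $R$, $n$ and $M$ tend to infinity in this order gives convergence in probability. The claim follows by domination.

The function $f=\cc_\lambda(0)g_0$ minimizes $\cE'(f)+\lambda\sum\pi f^2$ subject to $f(0)=1$, and the minimum is $\cc_\lambda(0)$. Using it as a competitor for $\lambda/2$, we get
\begin{equation}\label{eq:spread}
\lambda\,\EE\sum_y\pi(y)\big(\cc_\lambda(0)g_0(y)\big)^2\le2\,\EE\big[\cc_\lambda(0)-\cc_{\lambda/2}(0)\big]=o(1).
\end{equation}

\emph{Step 2: The corrector.} For long pairs define
\[
I_{xy}=H(\cc_\lambda(x),\cc_\lambda(y))\,(\phi(x)-\phi(y)).
\]
Let $I(x)$ be the sum of $I_{xy}$ over the long edges at $x$, and let $\chi=\sum_xI(x)g_x$. Then $\pi(\lambda-L')\chi=I$. The conditional mean $\chi_0=\EE[\chi\mid\omega']$ satisfies $|\chi_0|\le C_\eps/K$.

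Given $\omega'$, the long edges are independent, and $|I_{xy}|\le2\cc_\lambda(x)$. So the conditional variance of $\chi(0)$ is at most $C_\eps R^{-\alpha}\sum_x\cc_\lambda(x)^2g_x(0)^2$. Mass transport and \eqref{eq:spread} give
\begin{equation}\label{eq:chi}
\EE\big[\pi(0)|\chi(0)-\chi_0(0)|^2\big]=o(1),\qquad \big(\EE|\chi(0)|^2\big)^{1/2}\le C_\eps/K+o(1).
\end{equation}

Let $T$ be an independent exponential time of rate $\lambda$. Then
\[
K\chi_0(0)=\bE'_0\Big[\phi(X_T)\frac{a_R(\tau_{X_T}\omega)}{\pi(X_T)}\Big],\qquad a_R:=R^\alpha\sum_{|y|>\eps R}J(y)I_{0y}.
\]
Put $\Psi_\eps=\beta\int_{|z|>\eps}(1-\cos(\xi\cdot z))|z|^{-d-\alpha}dz$. We have $|a_R|\le C_\eps$, and $H$ is bounded and Lipschitz. By Step 1 and the mean ergodic theorem in the variable $y$,
\[
a_R\to a:=\Psi_\eps\widetilde H(\cc(0))\quad\text{in }L^1(\PP),\qquad\text{where }\widetilde H(s)=\EE H(s,\cc(0)).
\]
Note that $a=0$ if $0\notin\cC$, and that $\EE a=\kappa\Psi_\eps$.

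We make three replacements in the formula for $K\chi_0(0)$. Errors are measured in $L^1(\pi(0)\PP)$, and this measure is invariant for the environment seen from the $\omega'$-walk.
\begin{itemize}
\item Replacing $a_R$ by $a$ costs $o(1)$.
\item Replacing $\phi(X_T)$ by $1$ costs $C_\eps K^{-1/2}$. Indeed, by the spectral theorem,
\[
\EE\big[\pi(0)\bE'_0|\phi(X_t)-1|^2\big]\le t\sum_zJ(z)|\phi(z)-1|^2\le CtR^{-\alpha}.
\]
\item Replacing the $\omega'$-walk by the $\omega$-walk, and $\pi$ by $\max\{\deg,1\}$, costs $C_\eps/K+o(1)$. Indeed, the walks agree until they visit an end of a long edge, and on average at most $1+R^\alpha/K$ vertices are visited before $T$.
\end{itemize}
The mean ergodic theorem under $\QQ$ now yields
\begin{equation}\label{eq:mean}
\EE\big[\pi(0)\one_\cC(0)\,|K\chi_0(0)-\kappa\Psi_\eps/m|\big]\le C_\eps K^{-1/2}+o(1).
\end{equation}

\emph{Step 3: Testing the heat equation.} Consider random functions with $f(\omega,x)=\phi(x)f(\tau_x\omega,0)$, such as $\phi$ and $\chi$. For two of them set
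\[
(f,g)=\EE\big[\deg(0)f(0)\overline{g(0)}\big],\qquad \sD(f,g)=\tfrac12\EE\sum_{y\sim0}(f(0)-f(y))\overline{(g(0)-g(y))}.
\]
Mass transport gives $\sD(f,g)=-(Lf,g)=-(f,Lg)$.

Let $u_t=P_{tR^\alpha}(\phi\one_\cC)$ and $h(t)=(\phi,u_t)/m=\EE_\QQ\,e^{-i\xi\cdot X_{tR^\alpha}/R}$. Then $|u_t|\le1$ and $R^\alpha\sD(u_t,u_t)\le m/t$. The short edges contribute $\sD'(\phi,\phi)\le C\eps^{2-\alpha}R^{-\alpha}$, so
\[
R^\alpha|\sD'(\phi,u_t)|\le C\eps^{1-\alpha/2}t^{-1/2}.
\]
The equation for $\chi$ gives $\sD'(\chi,u_t)=\EE[(I-\lambda\pi\chi)(0)\overline{u_t(0)}]$. On a long edge, the definition of $I_{xy}$ gives
\[
(\phi-\chi)(x)-(\phi-\chi)(y)=I_{xy}-\varrho_{xy}+\varrho_{yx},\qquad \varrho_{xy}:=\chi(x)-I_{xy}g_x(x).
\]
The terms $I_{xy}$ contribute $\EE[I(0)\overline{u_t(0)}]$ to $\sD(\phi-\chi,u_t)$. Therefore
\[
\Big|\sD(\phi-\chi,u_t)-\sD'(\phi,u_t)-\lambda\EE\big[\pi(0)\chi(0)\overline{u_t(0)}\big]\Big|\le2\,\EE\sum_{y\sim0,\ |y|>\eps R}|\varrho_{0y}|.
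\]

If the long edge $\{0,y\}$ is present, then $\varrho_{0y}=\chi^y(0)-I_{0y}g_y(0)$, where $\chi^y$ is the corrector of the graph without this edge. The variable $\chi^y(0)$ is independent of that edge, and $(1-J(y))\EE|\chi^y(0)|\le\EE|\chi(0)|$. Also $\sum_yg_y(0)\le1/\lambda$. So the right-hand side above is at most
\[
C_\eps R^{-\alpha}\big(\EE|\chi(0)|+R^{\alpha-d}\big).
\]
With \eqref{eq:chi}, \eqref{eq:mean} and $\alpha<d$ we obtain, uniformly in $t$,
\[
\big|R^\alpha\sD(\phi-\chi,u_t)-\kappa\Psi_\eps h(t)\big|\le C\eps^{1-\alpha/2}t^{-1/2}+C_\eps K^{-1/2}+o(1).
\]

Now integrate the identity $\frac d{dt}(\phi-\chi,u_t)=-R^\alpha\sD(\phi-\chi,u_t)$, and note that $|(\chi,u_t)|\le C_\eps/K+o(1)$ by \eqref{eq:chi}. After the three limits we find that $h(t)-1+\psi(\xi)\int_0^th\to0$ uniformly on $[0,1]$. Gronwall's lemma gives $h(1)\to e^{-\psi(\xi)}$.
\end{proof}

Concentration turns this weak annealed statement into a strong quenched one.

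\begin{lemma}[Freezing]\label{lem:freeze}
Let $a,\eps>0$ and $f=k_1*\one_{[0,a]^d}$. There is $\Phi\in C_c^\infty(\R^d)$ with $\int|\nabla\Phi-\nabla f|\le\eps$ such that, w.o.p.\ as $r\to\infty$, the cube $B=[0,ar)^d\cap\Z^d$ satisfies
\[
\|P_{r^\alpha}\one_B-\Phi(\cdot/r)\|_1\le\eps r^d .
\]
\end{lemma}

\begin{proof}
Let $\Phi=\zeta(\cdot/K)f$, where $0\le\zeta\le1$ is a fixed smooth cutoff equal to one near $0$ and $K$ is large. Put $w=P_{r^\alpha}\one_B$ and $\Phi_r=\Phi(\cdot/r)$. Then
\[
\|w-\Phi_r\|_2^2=\langle\one_B,P_{2r^\alpha}\one_B\rangle-2\langle\one_B,P_{r^\alpha}\Phi_r\rangle+\|\Phi_r\|_2^2 .
\]
Apply Lemma \ref{lem:conc} to each term, and Proposition \ref{prop:annealed} to the means of the first two. W.o.p.
\[
r^{-d}\|w-\Phi_r\|_2^2\le m\int(f-\Phi)^2+o(1)\le C(a)K^{-d-2\alpha}+o(1).
\]
Since $\langle w,1\rangle=\mu(B)$, we likewise get $r^{-d}\langle w-\Phi_r,1\rangle\le C(a)K^{-\alpha}+o(1)$. As $w\ge0$, it follows that
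\[
\|w-\Phi_r\|_1\le\langle w-\Phi_r,1\rangle+2\mu(\operatorname{supp}\Phi_r)^{1/2}\|w-\Phi_r\|_2\le\big(C(a)K^{-\alpha}+o(1)\big)r^d .
\]
Both claims follow for large $K$.
\end{proof}

From now on, given $\delta\in(0,1)$, we put
\[
\delta_0=\frac{\alpha\delta}{8d},\qquad\eta=\frac{\sigma\delta_0}2,
\]
and use the sets $V_B$ of Lemma \ref{lem:cells} for this $\eta$. For dyadic $r$, let $\Pi_rf$ equal the $\mu$-average of $f$ on each $V_B$ with $l(B)=r$, and let it vanish off $V$. Put $\Pi_r^\perp f=\one_Vf-\Pi_rf$. On every $\ell^q$ these operators have norms at most $1$ and $2$.

\begin{corollary}\label{cor:comp}
Let $\delta\in(0,1)$, $q\in[1,2]$, and let $\theta\le\rho\le1$ be dyadic. The following holds w.o.p.\ as $S\to\infty$. Every dyadic cube with $l(B)\ge S^{\delta_0}$ satisfies
\begin{equation}\label{eq:vol}
\mu(V_B\triangle B)\le CS^{-\eta}|B|,\qquad\mu(V_B)=(m+o(1))|B| .
\end{equation}
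For all dyadic $r,r'\le S$ and all $h$ with $h=\Pi_{r'}h$,
\begin{align}
\|P_{r^\alpha}h-h\|_q&\le C\Big(\frac r{r'}\Big)^{\sigma/q}\|h\|_q&&\text{if }S^{\delta_0}\le r\le r',\label{eq:far}\\
\|\Pi^\perp_{\rho r}P_{r^\alpha}h\|_q&\le C\Big(\frac{\rho r}{r+r'}\Big)^{1/q}\|h\|_q&&\text{if }S^{\delta_0}\le\theta r\le r'\le r/\theta.\label{eq:near}
\end{align}
The constant $C$ does not depend on $\delta,\theta,\rho$.
\end{corollary}

\begin{proof}
Lemmas \ref{lem:cells} and \ref{lem:conc} give \eqref{eq:vol}. The operators in \eqref{eq:far} and \eqref{eq:near} have norm at most $2$ on $\ell^\infty$. By interpolation we may therefore take $q=1$, and then it suffices to treat $h=\one_{V_B}$ with $l(B)=r'$.

For \eqref{eq:far}, let $\varphi=\min\{1,\operatorname{dist}(\cdot,B^c)/r\}$ and $W=(r/r')^\sigma|B|\ge r^d$. The sum $\sum_x|\varphi(x+z)-\varphi(x)|^2$ is at most $CW(|z|/r)^2$ for $|z|\le r$, and at most $CW(|z|/r)^\sigma$ for $|z|>r$. So $\cE(\varphi)\le Cr^{-\alpha}W$ holds in expectation, and by Chernoff's bound it holds w.o.p. Chernoff's bound and \eqref{eq:mismatch} also give $\|h-\varphi\|_2^2\le CW$. Since $h$ is an indicator and $0\le1-P_t\le\min\{1,-tL\}$,
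\[
\|P_{r^\alpha}h-h\|_1=2\langle h,(1-P_{r^\alpha})h\rangle\le4r^\alpha\cE(\varphi)+4\|h-\varphi\|_2^2\le CW .
\]

For \eqref{eq:near}, the ratio $a=r'/r$ takes finitely many values. Apply Lemma \ref{lem:freeze} with $\eps=\rho\min\{a^d,a^{d-1}\}$. Then $\int|\nabla\Phi|\le C\min\{a^d,a^{d-1}\}$. Let $\Phi_r$ be the translate of $\Phi(\cdot/r)$ that corresponds to $B$. By \eqref{eq:vol}, $\|P_{r^\alpha}h-\Phi_r\|_1\le2\eps r^d$.

Let $c_{B'}$ be the Lebesgue mean of $\Phi_r$ over a dyadic cube $B'$ of side $\rho r$. The number of such cubes that meet $\operatorname{supp}\Phi_r$ is bounded independently of $S$. So \eqref{eq:vol} and the equidistribution of $\mu$ give
\[
\|\Pi_{\rho r}^\perp\Phi_r\|_1\le2\sum_{B'}\|(\Phi_r-c_{B'})\one_{V_{B'}}\|_1\le2m\sum_{B'}\int_{B'}|\Phi_r-c_{B'}|+o(r^d).
\]
By Poincar\'e's inequality this is at most $C\rho r^d\int|\nabla\Phi|+o(r^d)\le C\eps r^d$. Finally, $\eps r^d\le2\rho r|B|/(r+r')$.
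\end{proof}

\section{Estimates for fractional sharp maximal functions}

In this section all radii are dyadic. Fix $q\in(1,2]$, $R\le S$ and a function $v$ supported in $V$.

\begin{definition}[Nonlocal excess]
Set $\osc(r)=\|\Pi_r^\perp v\|_q$ for $S^{\delta_0}\le r\le R$, and set $\osc(2R)=\|v\|_q$. The excess of $v$ at scale $r$ is
\[
E(r):=\sum_{r\le r'\le2R}\Big(\frac r{r'}\Big)^{\sigma/q}\osc(r').
\]
\end{definition}

The terms with $r'>r$ play the part of the nonlocal tail in \cite{DN}.

\begin{lemma}[Excess decay]\label{lem:decay}
Suppose that the conclusions of Lemma \ref{lem:cells} and Corollary \ref{cor:comp} hold, and put $D(r)=\|v-P_{r^\alpha}v\|_q$. If $S^{\delta_0}\le\theta r$ and $r\le R$, then
\begin{equation}\label{eq:decay}
\osc(\rho r)\le C\rho^{1/q}E(r)+C\theta^{\sigma/q}E(r/\theta)+2\osc(\theta r)+2D(r).
\end{equation}
If $S^{\delta_0}\le s\le r$ and $r^2\le R$, then
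\begin{equation}\label{eq:crude}
\osc(s)\le C\Big(\big(s^dr^{-\alpha/2}\big)^{2-2/q}+r^{-\sigma/q}\Big)E(r^2)+2D(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $h_{r'}=\Pi_{r'}v-\Pi_{2r'}v$ for $r'<R$, and let $h_R=\Pi_Rv$. Then $h_{r'}=\Pi_{r'}h_{r'}$ and $\|h_{r'}\|_q\le\osc(2r')$. We have $\osc(\rho r)\le\|\Pi^\perp_{\rho r}P_{r^\alpha}v\|_q+2D(r)$. Apply $\Pi^\perp_{\rho r}P_{r^\alpha}$ to each term of
\[
v=\Pi^\perp_{\theta r}v+\Pi_{\theta r}\Pi_r^\perp v+\sum_{r\le r'\le R}h_{r'} .
\]
The first term contributes at most $2\osc(\theta r)$. By \eqref{eq:near}, the second term and the terms with $r'\le r/\theta$ contribute at most $C\rho^{1/q}E(r)$. For $r'>r/\theta$ we use $\Pi^\perp_{\rho r}h_{r'}=0$ and \eqref{eq:far}, which gives $C\theta^{\sigma/q}E(r/\theta)$. This proves \eqref{eq:decay}.

The sets $V_B$ with $l(B)=s$ are disjoint and connected, and $|V_B|\le\mu(V_B)\le Cs^d$. Summing along paths gives $\|\Pi_s^\perp f\|_2^2\le Cs^{2d}\cE(f)$. So $\Pi_s^\perp P_{r^\alpha}$ has norm at most $Cs^dr^{-\alpha/2}$ on $\ell^2$. By interpolation with $\ell^1$, its norm on $\ell^q$ is at most $C(s^dr^{-\alpha/2})^{2-2/q}$. Now write $v=\Pi^\perp_{r^2}v+\sum_{r'\ge r^2}h_{r'}$. Using this bound for the first term and \eqref{eq:far} for the others gives \eqref{eq:crude}.
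\end{proof}

\begin{definition}[Fractional sharp maximal function]
For $x\in V$ let
\[
M^\#_{R,\gamma}u(x):=\max_{S^\delta\le r\le R}r^{-\gamma}\,\Pi_r|\Pi_r^\perp u|(x).
\]
\end{definition}

\begin{theorem}[Maximal function bound]\label{thm:max}
Let $q\in(1,2]$, $0<\gamma<\sigma/q$ and $\delta\in(0,1)$. W.o.p.\ as $S\to\infty$, for all $u\in\ell^q(\cC,\mu)$, all real $R\le S$ and all dyadic $r\in[S^\delta,R]$,
\[
\|M^\#_{R,\gamma}u\|_q+r^{-\gamma}\|\Pi_r^\perp u\|_q\le CR^{-\gamma}\big(\|u\|_q+R^\alpha\|Lu\|_q+R\|u\one_{\cC\setminus V}\|_q\big).
\]
The constant $C$ does not depend on $\delta$.
\end{theorem}

\begin{proof}
It suffices to bound the second term. The bound for the first follows by using a slightly larger $\gamma$ and summing over $r$. We may assume that $R$ is dyadic and that the bracket on the right equals $R^\gamma$. Put $v=u\one_V$. For $1\le r\le R$,
\[
D(r)\le r^\alpha\|Lu\|_q+2\|u-v\|_q\le3r^\gamma .
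\]

Let $r_1$ be the largest dyadic number not exceeding $S^{\delta/2}$, and set
\[
r_0=r_1^2,\qquad\gamma_1=\min\Big\{\frac\gamma4,\frac\alpha8\Big(1-\frac1q\Big)\Big\},\qquad w(r)=\max\{r^\gamma,r_0^{\gamma-\gamma_1}r^{\gamma_1}\}.
\]
For $r\le r'$ we have $(r'/r)^{\gamma_1}\le w(r')/w(r)\le(r'/r)^\gamma$. Consider the finite quantity
\[
\cN:=\max_{S^{\delta_0}\le s\le2R}\frac{\osc(s)}{w(s)} .
\]
Since $\gamma<\sigma/q$, we have $E(r)\le C\cN w(r)$. We distinguish three ranges of $s$.

If $s>\rho R$, then $\osc(s)\le2R^\gamma\le2\rho^{-\gamma}w(s)$.

If $S^{\delta_0}/\theta\le s\le\rho R$, then \eqref{eq:decay} with $r=s/\rho$ gives
\[
\frac{\osc(s)}{w(s)}\le C_0\rho^{-\gamma}\big(\rho^{1/q}+\theta^{\sigma/q-\gamma}+\theta^{\gamma_1}\big)\cN+6\rho^{-\gamma}.
\]
Here $C_0$ does not depend on $\rho,\theta,\delta$. Choose first $\rho$ and then $\theta$ so small that the factor in front of $\cN$ is at most $1/2$.

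If $s<S^{\delta_0}/\theta$, then $s^d\le C(\theta)r_1^{\alpha/4}$. So \eqref{eq:crude} with $r=r_1$ gives
\[
\osc(s)\le C(\theta)\,r_0^{\gamma-2\gamma_1}\cN+6r_0^{\gamma/2}.
\]
Since $w(s)\ge r_0^{\gamma-\gamma_1}$, we get $\osc(s)/w(s)\le\cN/2+6$ for large $S$.

Altogether $\cN\le\cN/2+6\rho^{-\gamma}$, and hence $\cN\le12\rho^{-\gamma}$. This is the claim, because $w(r)=r^\gamma$ for $r\ge S^\delta$.
\end{proof}

\section{Fine heat kernel estimates}

By translation invariance it suffices to consider walks started at $0\in\cC$. Below, $S$ is a dyadic number comparable to $R^M$, where $M$ is a large constant.

\begin{proof}[Proof of \eqref{eq:upper}]
Let $R$ be dyadic and $\delta=1/(4M)$, with $M$ so large that $RS^{-\sigma/2}\le R^{-d}$. Put $a(r)=\|p_{r^\alpha}(0,\cdot)\|_2$. This function is nonincreasing and at most $1$. By \eqref{eq:exit}, outside an event of probability $CR^\alpha S^{-\sigma/2}$ we have $\|p_s(0,\cdot)\one_{\cC\setminus V}\|_2\le S^{-\sigma/2}$ for all $s\le R^\alpha$.

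Let $r\in[\sqrt R,R]$ and $\eps<1$ be dyadic, and let $u=p_{r^\alpha}(0,\cdot)$. By \eqref{eq:stein}, $r^\alpha\|Lu\|_2\le Ca(r/2)$. Since $\|u\|_1=1$, \eqref{eq:vol} gives $\|\Pi_{\eps r}u\|_2\le C(\eps r)^{-d/2}$. Theorem \ref{thm:max} with $q=2$ and $\gamma=\sigma/4$ therefore yields
\[
a(r)\le C\eps^{\sigma/4}a(r/2)+C(\eps r)^{-d/2}.
\]
Fix $\eps$ with $C\eps^{\sigma/4}\le2^{-d}$. Iterating from $\sqrt R$ to $R$ gives $p_{2R^\alpha}(0,0)=a(R)^2\le CR^{-d}$.

The constant does not depend on $M$, and $M$ is arbitrary. So w.o.p.\ either $0\notin\cC$ or $p_t(0,0)\le Ct^{-d/\alpha}$, where we used monotonicity to pass to general $t$. For $y\in\cC\cap\Lambda$ we combine $p_t(0,y)^2\le p_t(0,0)p_t(y,y)$ with a union bound. For $y\notin\Lambda$ we use \eqref{eq:exit}.
\end{proof}

Next we use the symmetry of the kernel to obtain regularity in the starting point.

\begin{proposition}\label{prop:tv}
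Let $0<\gamma<\sigma$ and $\eps\in(0,1)$. There are $\nu,C>0$ such that for $R\ge1$, $t=R^\alpha$ and $z\ne0$,
\[
\PP\big(0,z\in\cC,\ \|p_t(0,\cdot)-p_t(z,\cdot)\|_1>R^{3\eps}(|z|/R)^\gamma\big)\le CR^{-\nu}.
\]
\end{proposition}

\begin{proof}
Let $R$ be large and let $r\in[R^\eps|z|,2R^\eps|z|)$ be dyadic. We may assume $r\le R$, since otherwise the threshold $\Theta=R^{3\eps}(|z|/R)^\gamma$ exceeds $2$. Choose $M$ with $tS^{-\sigma}\le R^{-1}$, and let $\delta=\eps/(2M)$. Then choose $q\in(1,2]$ with $\gamma<\sigma/q$ and $S^{d(1-1/q)}\le R^\eps$. We work on the events of Lemma \ref{lem:cells}, Corollary \ref{cor:comp} and Theorem \ref{thm:max}.

Put $u_y=p_t(y,\cdot)$. Then $\|u_y\|_q\le1$ and $t\|Lu_y\|_q\le C$ by \eqref{eq:stein}. For $y\in V$, H\"older's inequality and Theorem \ref{thm:max} give
\[
\|\Pi_r^\perp u_y\|_1\le CR^\eps(r/R)^\gamma\big(1+R\,\bP_y(X_t\notin V)\big).
\]
For $y\in\cC\setminus V$ we use $\|\Pi_r^\perp u_y\|_1\le2\bP_y(X_t\in V)$. By reversibility and Lemma \ref{lem:cells}(2),
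\[
\sum_{y\notin V}\mu(y)\bP_y(X_t\in V)=\sum_{y\in V}\mu(y)\bP_y(X_t\notin V)\le t\,\cE(\one_V)\le CS^d/R .
\]
For $x\in V_B$ with $l(B)=r$, let $F(x)$ be the $\ell^1$ distance from $u_x$ to the $\mu$-average of the functions $u_{x'}$, $x'\in V_B$. By symmetry of $p_t$,
\[
\sum_{x\in V}\mu(x)F(x)=\sum_{y\in\cC}\mu(y)\|\Pi_r^\perp u_y\|_1\le CS^dR^{-\eps}\Theta .
\]

Call $x\in\Lambda$ \emph{bad} if $x,x+z\in\cC$ and $\|u_x-u_{x+z}\|_1>\Theta$. For a bad point, one of three things happens.
\begin{itemize}
\item The points $x$ and $x+z$ do not lie in a common dyadic cube of side $r$. There are at most $CS^dR^{-\eps}$ such $x$.
\item They lie in a common cube $B$, but not both in $V_B$. By \eqref{eq:vol} there are at most $CS^{d-\eta}$ such $x$.
\item They lie in a common set $V_B$, so that $F(x)+F(x+z)>\Theta$. There are at most $CS^dR^{-\eps}$ such $x$.
\end{itemize}
By stationarity, the probability in the statement is the expected proportion of bad points. This proves the claim.
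\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Fix $z$, and apply Proposition \ref{prop:tv} and the Borel-Cantelli lemma along $t=2^n$. The norm in question is nonincreasing in $t$. Since $\eps>0$ and $\gamma<\sigma<\min\{1,\alpha\}$ are arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:llt}]
Write $R=t^{1/\alpha}$ and $u=p_t(0,\cdot)$. By \eqref{eq:upper}, monotonicity in $t$ and \eqref{eq:stein}, almost surely for large $t$,
\begin{equation}\label{eq:as}
\|u\|_\infty\le CR^{-d},\qquad\|u\|_2+t\|Lu\|_2\le CR^{-d/2}.
\end{equation}
At first let $t$ run through the sequence $(1+1/j)^n$, with $j$ fixed. Polynomially small probabilities are summable along it. Take $M$ large and $\delta=1/(4M)$.

\emph{Step 1: Weak convergence.} Fix $b\in(\alpha/d,1)$, and let $B_0$ be a cube of side $\lfloor R^b\rfloor$ containing $0$. By Proposition \ref{prop:tv} with small $\eps$ and the Cauchy-Schwarz inequality, the variable
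\[
\one_\cC(0)\,|B_0|^{-1}\sum_{z\in B_0\cap\cC}\mu(z)\|p_t(0,\cdot)-p_t(z,\cdot)\|_1
\]
has polynomially small expectation. So it tends to zero almost surely. Since $bd>\alpha$, Lemma \ref{lem:conc} applies to $B_0$ with error $o(|B_0|)$. Together with Proposition \ref{prop:annealed} this gives
\begin{equation}\label{eq:weak}
\bP_0(X_t\in B)=\frac{\langle\one_{B_0},P_t\one_B\rangle}{\mu(B_0)}+o(1)=\int_Bk_t+o(1)
\end{equation}
almost surely, uniformly over the dyadic cubes $B$ of $\Lambda$.

\emph{Step 2: Strong convergence.} Fix $K\ge1$ and $\eps\in(0,1)$. Let $U=\{x:|x|\le KR\}$, and let $r\in(\eps R/2,\eps R]$ be dyadic. By Theorem \ref{thm:max}, \eqref{eq:exit} and \eqref{eq:as},
\[
\|\Pi_r^\perp u\|_2\le C\eps^{\sigma/4}R^{-d/2}.
\]
Let $B$ be one of the boundedly many dyadic cubes of side $r$ that meet $U$. By \eqref{eq:vol} and \eqref{eq:as}, both $u$ and $k_t$ have mass $o(1)$ on $B\triangle V_B$. Hence \eqref{eq:weak} gives
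\[
|\Pi_ru-k_t/m|\le(C\eps+o(1))R^{-d}\quad\text{on }B\cap V_B .
\]
It follows that $\limsup\|(u-k_t/m)\one_U\|_1\le C(K)\eps^{\sigma/4}$ along the sequence. As $\eps$ is arbitrary, the limit is zero.

Between consecutive times of the sequence, $u$ changes by at most $C(K)/j$ in $\ell^1(U,\mu)$, by \eqref{eq:as}. The same is true of $k_t$. Letting $j\to\infty$, we get $\|(u-k_t/m)\one_U\|_1\to0$ as $t\to\infty$ through all real values.

By the spatial ergodic theorem, $\|k_t\one_U\|_1/m\to\int_{|x|\le K}k_1$ and $\limsup\|k_t\one_{U^c}\|_1\le CK^{-\alpha}$. Since $\|u\|_1=1$, letting $K\to\infty$ proves \eqref{eq:llt} for $q=1$. Interpolation with the $\ell^\infty$ bound in \eqref{eq:as} gives every finite $q$.

\emph{Step 3: Failure for $q=\infty$.} Let $R'\in[R,2R)$ and $\eps<1$ be dyadic. By Lemma \ref{lem:cells}(1) and Chernoff's bound, w.o.p.\ $V(\eps R')\subset\cC$ and at least $c(\eps R')^d$ of its vertices have at most $C_0$ neighbours in $\Lambda_{4R'}$. Here $C_0$ does not depend on $\eps$. These vertices are determined by $\omega|_{\Lambda_{4R'}}$. The conditional probability that none of them has a neighbour outside $\Lambda_{4R'}$ is at most $\exp(-c\eps^dR^{d-\alpha})$. So almost surely, for large $t$, one of them, say $y$, has such a neighbour.

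Put $f=mR^du$, and suppose that $|f-k_1(\cdot/R)|\le\eps$ on $\cC$. Then $f(y)\ge k_1(0)-C\eps$. Moreover $f\le k_1(0)+\eps$ on $\cC$, and $f\le k_1(0)-c+\eps$ outside $\Lambda_{4R'}$. Hence
\[
Lf(y)\le C\eps-\frac c{1+C_0},
\]
which is a negative constant once $\eps$ is fixed small enough. On the other hand, \eqref{eq:upper}, with a union bound over $y\in\Lambda_{R'}$, and \eqref{eq:as} give
\[
|Lf(y)|\le mR^d\|Lp_{t/2}(0,\cdot)\|_2\,\|p_{t/2}(y,\cdot)\|_2\le C/t .
\]
This is a contradiction for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
By \eqref{eq:llt} with $q=2$ and the spatial ergodic theorem,
\[
p_{2t}(x,y)=\langle p_t(x,\cdot),p_t(y,\cdot)\rangle=\frac1m\int k_t^2+o(t^{-d/\alpha})=\frac{k_{2t}(0)}m+o(t^{-d/\alpha}).
\]
The bound \eqref{eq:upper} was proved above. Together with $p_t\le1$, it shows that the variables $t^{d/\alpha}p_t(0,0)\one_\cC(0)$ are uniformly integrable. This gives the annealed limit.
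\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
Let $\nu$ be the spectral measure of $-L$ for the vector $p_0(0,\cdot)$. It is carried by $[0,2]$, and
\[
p_n(0,0)=\int e^{-n\lambda}\,d\nu,\qquad\frac{\bP_0(Y_n=0)}{\deg(0)}=\int(1-\lambda)^n\,d\nu .
\]
On $[0,1]$ the integrands differ by at most $Cn^{-1}e^{-n\lambda/2}$. On $(1,2]$ both are at most $e^{-n(2-\lambda)}$ in modulus. By Theorem \ref{thm:diag} it remains to show that $f_t=e^{-t(2+L)}p_0(0,\cdot)$ satisfies $\|f_t\|_2^2=o(t^{-d/\alpha})$. By monotonicity we may take $t=R^\alpha$ dyadic.

Expanding the exponential in powers of the transition operator $1+L$ gives $|f_s|\le p_s(0,\cdot)$. For large $M$, \eqref{eq:exit} therefore shows that almost surely, for large $t$, we have $\|f_s\one_{\cC\setminus V}\|_2^2\le S^{-\sigma}$ for all $s\le t$.

Next, $\langle f,(2+L)f\rangle$ is the sum of $(f(x)+f(y))^2$ over the edges of $\cC$. Each $V_B$ is connected and not bipartite. So each of its vertices lies on a closed walk in $V_B$ of odd length at most $2|V_B|$ which uses no edge more than twice. Taking alternating sums along these walks, with $l(B)$ comparable to $S^\delta$ and $\delta$ small, we obtain
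\[
\|f\one_V\|_2^2\le CS^{2d\delta}\langle f,(2+L)f\rangle\le t^{1/2}\langle f,(2+L)f\rangle .
\]
Consequently $\frac d{ds}\|f_s\|_2^2\le-2t^{-1/2}(\|f_s\|_2^2-S^{-\sigma})$ for $s\le t$. Hence $\|f_t\|_2^2\le e^{-2\sqrt t}+S^{-\sigma}$, which is $o(t^{-d/\alpha})$ once $M\sigma>d$.
\end{proof}

\end{document}
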